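\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Real-time word and linear-time conjugacy problems]{Real-Time Word Problem and Linear-Time Conjugacy Problem in Lacunary Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-elementary torsion-free hyperbolic group has lacunary hyperbolic quotients which are torsion-free Tarski monsters, or are verbally complete, and in which a multitape Turing machine solves the word problem in real time and the conjugacy problem in linear time. The previous bounds, due to Darbinyan, were almost quadratic and polynomial.

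For every recursively enumerable language we also obtain a Tarski monster with real-time word problem whose conjugacy problem is linear-time equivalent to that language. Finally, we construct Tarski monsters with real-time word problem in which no non-trivial conjugacy class is decidable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group with a finite generating set $X$. The \emph{word problem} asks whether a given word over $X^{\pm1}$ is trivial in $G$, and the \emph{conjugacy problem} asks whether two given words are conjugate. In hyperbolic groups both are as easy as possible. Holt \cite{Ho} showed that the word problem is solvable in \emph{real time}, that is, by a Turing machine which reads one letter at each step and answers when the input ends. Epstein and Holt \cite{EH} solved the conjugacy problem in linear time on a random access machine.

Many groups with exotic properties are direct limits of hyperbolic groups, and can be chosen \emph{lacunary hyperbolic} in the sense of Olshanskii, Osin and Sapir \cite{OOS}. Darbinyan \cite{D} showed that such groups can have polynomial-time word and conjugacy problems. His bounds for the word problem are \emph{almost} linear or \emph{almost} quadratic, meaning $O(n^{1+\varepsilon})$ or $O(n^{2+\varepsilon})$ for every $\varepsilon>0$. We know of no later improvement.

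The obstacle to a linear bound is that longer inputs must be treated in later approximating groups, and the constants in the algorithms for these groups are unbounded. Making the sequence sparser slows down their growth but does not stop it. We give algorithms whose constants do not depend on the approximating group.

\section{Main results}

All time bounds refer to deterministic multitape Turing machines. Throughout, $G_0=\langle X\rangle$ is an arbitrary non-elementary torsion-free hyperbolic group. A \emph{Tarski monster} is here a non-cyclic group whose non-trivial proper subgroups are all infinite cyclic. A group is \emph{verbally complete} if every non-trivial element of a free group defines a surjective word map on it.

\begin{theorem}\label{A}
$G_0$ has a lacunary hyperbolic quotient which is a Tarski monster, has real-time word problem, and has linear-time conjugacy problem.
\end{theorem}

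\begin{theorem}\label{B}
$G_0$ has an infinite torsion-free lacunary hyperbolic quotient which is verbally complete, has real-time word problem, and has linear-time conjugacy problem.
\end{theorem}

Quotients with these algebraic properties were constructed by Olshanskii \cite{Ol} and by Mikhajlovskii and Olshanskii \cite{MO}. Theorems 2.2 and 2.3 of \cite{D} give almost quadratic time for the word problem and polynomial time for the conjugacy problem. Our bounds have optimal order, since the input has to be read.

For a fixed element $g$, let $ICP(g)$ be the problem of deciding whether a word is conjugate to $g$.

\begin{theorem}\label{C}
Let $\mathcal L\subseteq\mathcal A^*$ be a recursively enumerable language over a finite alphabet. Then $G_0$ has a lacunary hyperbolic quotient which is a Tarski monster and has the following properties.
\begin{enumerate}
\item[(I)] The word problem is solvable in real time.
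\item[(II.i)] Given two words, one can in linear time either decide whether they are conjugate, or find $\omega\in\mathcal A^*$ such that they are conjugate if and only if $\omega\in\mathcal L$.
\item[(II.ii)] Given $\omega\in\mathcal A^*$, one can find in linear time two words which are conjugate if and only if $\omega\in\mathcal L$.
\item[(II.iii)] Every problem $ICP(g)$ is solvable in linear time.
\end{enumerate}
\end{theorem}

Theorem 2.4 of \cite{D}, which extends work of Miasnikov and Schupp \cite{MS}, has almost linear time in (I), (II.i) and (II.iii). It starts from a free group and says nothing about subgroups. The next result strengthens \cite[Theorem 2.5]{D} in the same respects.

\begin{theorem}\label{E}
$G_0$ has a lacunary hyperbolic quotient which is a Tarski monster with real-time word problem, and in which $ICP(g)$ is undecidable for every $g\ne1$.
\end{theorem}

As in \cite{MO,D}, the groups are built from HNN-extensions and small cancellation quotients with very sparse parameters. Our algorithm replaces long parts of relators by new letters, and the saving in length pays for recognizing them. Additional letters in Dehn's algorithm go back to Cannon, see \cite{GoS}; ours imitate the cone-off construction \cite{DG}. The two main points are that recognition has bounded cost per symbol, uniformly over all levels (Proposition \ref{follow}), and that the tests of all levels can be scheduled on one tape (Lemma \ref{time}). The passage to real time uses Galil's predictability argument \cite{Ga}; compare \cite{HR}. The conjugacy algorithm uses a coarse version of the string matching method of Galil and Seiferas \cite{GS}.

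Sections \ref{sec:steps} and \ref{sec:red} contain the geometry, Sections \ref{sec:alg}--\ref{sec:cp} the algorithms, and the remaining sections the constructions.

\section{Preliminaries}

We use standard properties of quasi-geodesics and nearest point projections in hyperbolic spaces, see \cite{BH}. Generators may have any positive integer lengths. We write $|g|$ for the resulting word length, $\tau(g)=\lim|g^k|/k$, and $\sim$ for conjugacy.

In a torsion-free hyperbolic group the centralizer $C(g)$ of $g\neq1$ is cyclic and malnormal. Its generators are called \emph{root elements}. Roots are unique, and $g^k\sim g^l$ implies $k=l$. Two elements are \emph{commensurable} if they have conjugate non-trivial powers. Hyperbolicity constants, Dehn presentations, conjugacy and roots are computable from a presentation \cite{Pa,Ly}.

\begin{lemma}[{\cite[Theorem 1.1]{OOS}}]\label{oos}
A direct limit of hyperbolic groups generated by $X$ is lacunary hyperbolic if their hyperbolicity constants are little $o$ of the injectivity radii of the outgoing epimorphisms.
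\end{lemma}

\begin{lemma}[{\cite[Lemmas 6.6, 6.7, 7.2]{Ol}}]\label{olsh}
Let $G$ be non-elementary, torsion-free and hyperbolic. Given $\lambda,c$, there are $\epsilon$ and $0<\mu<10^{-3}$ such that the following holds for every sufficiently long word $R$. Suppose that a path $\gamma$ through $1$ labelled $R^\infty$ is $(\lambda,c)$-quasi-geodesic, and that for $g\notin\langle R\rangle$ no subpath of $\gamma$ of at least $\mu$ periods has both ends $\epsilon$-close to $g\gamma$. Then $G/\nc R$ is non-elementary, torsion-free and hyperbolic. If $1\ne w\in\nc R$, then a geodesic $[1,w]$ passes $\epsilon$-close to both ends of a subpath of more than $1-23\mu$ periods in a translate of $\gamma$.
\end{lemma}

The constants in Lemma \ref{olsh} are computable; see also \cite[Section 5]{D}. The last sentence of the next lemma is a special case of Collins' Lemma \cite{LS}.

\begin{lemma}[\cite{MO}]\label{hnn}
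Let $G$ be as above, let $u,v$ be non-commensurable root elements, and let $m\ge1$. Then $\langle G,t\mid t^{-1}ut=v^m\rangle$ is torsion-free and hyperbolic. If two elements of $G$ are conjugate in this group but not in $G$, then they are conjugate in $G$ to $u^k$ and $v^{mk}$, in some order, for some $k\neq0$.
\end{lemma}

\section{Small cancellation quotients and HNN-extensions}\label{sec:steps}

\subsection{Steps and walls}
Let $G$ be non-elementary, torsion-free and hyperbolic. A \emph{step} produces a group $G'=\tilde G/\nc{S_0}$. It depends on some data and on a large integer $N$, and has one of two types.

An \emph{S-step} has data $(a,b,b_0)$, where $b,b_0\in G$ do not commute with $a\in G$. Put
\[R=b_0\,a^{N+1}\,b\,a^{N+2}\cdots b\,a^{2N},\qquad \tilde G=G,\qquad S=S_0=\langle R\rangle,\qquad\rho=|R|.\]
Regard $R$ as a word in the letters $a,b,b_0$. Let $R_p$, $p\in\mathbb Z$, be the successive vertices of the path $R^\infty$, and let $\Sigma_0=\{R_p\}$. A \emph{line} is a translate of $\Sigma_0$.

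An \emph{H-step} has data $(u,v,m)$ as in Lemma \ref{hnn}. Put $\tilde G=G*\langle t\rangle$, where $t$ has length $\rho=N^2$. Let $S=\langle v,t^{-1}ut\rangle$, and let $S_0$ be the kernel of the retraction $S\to\langle v\rangle$ with $t^{-1}ut\mapsto v^m$. Let $\Sigma_0$ be $S\cup St^{-1}$ together with the $t$-edges joining these points. A \emph{line} is a coset of $\langle u\rangle$ or $\langle v\rangle$; its letters are $u$ or $v$.

In both cases a \emph{wall} is a translate of $\Sigma_0$ in the Cayley graph of $\tilde G$. We write $\pi_\Sigma x$ for a vertex of $\Sigma$ nearest to $x$. The \emph{overlap} with $\Sigma$ of a path from $x$ to $y$ is $d_\Sigma(x,y)=d(\pi_\Sigma x,\pi_\Sigma y)$.

\begin{convention}
Constants in $O(\cdot)$ depend computably on the earlier steps and on the data of the current step, but not on $N$. The letter $K$ denotes constants which depend only on $G_0$ and the fixed subgroup $F$ of Section \ref{sec:scheme}; its value may change from line to line. The number $N$ is a power of $2^{10}$, and is so large that all the asymptotic inequalities below hold. Put
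\[M=N^{1.1},\quad E=N^{1.2},\quad \Lambda=N^{1.3},\quad D=N^{1.4},\quad B=N^{1.5}.\]
We write $x\approx y$, and say that $x$ is \emph{near} $y$, if $d(x,y)=O(E)$.
\end{convention}

\begin{lemma}\label{walls}
\begin{enumerate}
\item[(a)] $\tilde G$ is $O(1)$-hyperbolic, lines are $O(1)$-quasi-geodesic and walls are $O(1)$-quasiconvex. The stabilizer of $\Sigma_0$ is $S$. The projection of one wall to another has diameter $O(N)$.
\item[(b)] $G'$ is non-elementary, torsion-free and hyperbolic.
\item[(c)] If $1\ne w\in\ker(\tilde G\to G')$, then there are a wall $g\Sigma_0$ with $d_{g\Sigma_0}(1,w)\ge0.9\rho$ and $\sigma\in gS_0g^{-1}$ such that $\sigma w$ is shorter than $w$ (S-step), or has fewer letters $t^{\pm1}$ (H-step).
\end{enumerate}
\end{lemma}

\begin{proof}
In an S-step, $\Sigma_0$ travels a distance of order $N$ along each of a sequence of cosets of $C(a)$. Distinct cosets have bounded projections to each other. Hence $\Sigma_0$ is quasi-geodesic, and an arc of $k$ letters has length $(\tau(a)+o(1))k+O(1)$. In particular $\rho$ has order $N^2$.

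If $g\Sigma_0$ has a projection to $\Sigma_0$ longer than a suitable $O(N)$, then the two paths traverse ten common cosets. They do so in the same direction, since both read positive powers of $a$. So at two consecutive changes of coset both paths read $b$. By malnormality the pair $hC(a),hbC(a)$ determines $h$, so these two $b$-edges are common. The exponent of $a$ between them determines their position in $R$, whence $g\in\langle R\rangle$. This proves (a), and (b) and (c) follow from Lemma \ref{olsh}.

In an H-step, $\tilde G$ is a tree of copies of $G$, and each line and each $t$-edge lies in exactly one wall. Distinct lines have bounded projections to each other. This gives (a). Part (b) is Lemma \ref{hnn}. By Britton's Lemma, $w$ has a subword $t^{-1}u^kt$ or $tv^{mk}t^{-1}$. It lies in a wall, and removing these two letters $t^{\pm1}$ is left multiplication by an element $\sigma$ as in (c).
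\end{proof}

\subsection{Chains}
A pair $(p,q)$ of vertices of $\Sigma_0$ defines a \emph{syllable} $s$. Its \emph{lifts} are the elements $p^{-1}\sigma q$ with $\sigma\in S_0$, which all have the same image in $G'$. A lift starting at $g$ lies in the wall $gp^{-1}\Sigma_0$. Let $\ell(s)$ be the least length of a lift. There is at most one lift of length at most $\rho/3$. It follows a line, and we call it the \emph{short arc} of $s$.

\begin{definition}
A \emph{chain} is an expression $g_0s_1g_1\cdots s_ng_n$, $n\geq0$, with syllables $s_k$ and \emph{bridges} $g_k\in G$, such that:
\begin{enumerate}
\item[(C1)] $\ell(s_k)\ge\Lambda/4$;
\item[(C2)] consecutive syllables lie in distinct walls, and each bridge has overlap at most $E$ with the walls of the adjacent syllables;
\item[(C3)] each bridge has overlap at most $\rho/5$ with every wall.
\end{enumerate}
A \emph{lift} of the chain is a broken geodesic in $\tilde G$ obtained by lifting each syllable. The conditions do not depend on the lift. The chain is \emph{tight} if (C2) holds with $O(N)$ in place of $E$.
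\end{definition}

\begin{lemma}\label{concat}
Let a lift of a chain go from $x$ to $y$, with $s_k$ going from $x_k$ to $y_k$ in $\Sigma_k$. Then the walls $\Sigma_k$ are distinct, $\pi_{\Sigma_k}x\approx x_k$, $\pi_{\Sigma_k}y\approx y_k$, and $[x,y]$ passes near $x_1,y_1,\dots,x_n,y_n$ in this order. For any other wall $\Sigma$, either $\pi_\Sigma x\approx\pi_\Sigma y$ or both points are near one bridge. For tight chains all errors are $O(N)$.
\end{lemma}

\begin{proof}
By (C2), $\pi_{\Sigma_k}\Sigma_{k+1}\approx y_k$ and $\pi_{\Sigma_{k+1}}\Sigma_k\approx x_{k+1}$. Suppose that $\pi_{\Sigma_{k+1}}y\approx y_{k+1}$. By (C1), the geodesic from $y$ to $\pi_{\Sigma_k}y$ comes $O(1)$-close to $\Sigma_{k+1}$. So $\pi_{\Sigma_k}y$ is $O(1)$-close to $\pi_{\Sigma_k}\Sigma_{k+1}$. Descending induction gives $\pi_{\Sigma_k}y\approx y_k$, with no accumulation of errors, and symmetrically $\pi_{\Sigma_k}x\approx x_k$. Thus $[x,y]$ follows $\Sigma_k$ from near $x_k$ to near $y_k$. Applying this to subchains gives the order and the distinctness. Another wall overlaps each of these segments by $O(N)$, which gives the remaining claim.
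\end{proof}

\begin{lemma}\label{geod}
Let $h\in\tilde G$ be a shortest preimage of an element of $G'$, and let $\Lambda/3\le\theta\le\rho/6$. Then $h$ is a lift of a tight chain with one syllable in each wall $\Sigma$ such that $d_\Sigma(1,h)\ge\theta$. These syllables have $\ell\ge\theta-O(1)$, and the bridges have all overlaps at most $\theta+O(N)$.
\end{lemma}

\begin{proof}
Take the syllables from $\pi_\Sigma1$ to $\pi_\Sigma h$, ordered along $[1,h]$. They cover all $t$-edges, so the bridges lie in $G$. The bounds on overlaps follow from Lemma \ref{walls}(a). A much shorter lift of a syllable would give a shorter preimage.
\end{proof}

\begin{lemma}\label{polygon}
A closed polygon in $G'$ formed by at most four chains has a closed lift.
\end{lemma}

\begin{proof}
Choose lifts whose product $w$ is smallest in the sense of Lemma \ref{walls}(c). If $w\ne1$, take the wall and the element $\sigma$ given there. Some side has overlap at least $0.225\rho$ with this wall. By (C3) and Lemma \ref{concat}, that side has a syllable in it. Changing the lift of this syllable replaces $w$ by $\sigma w$, a contradiction.
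\end{proof}

\begin{lemma}\label{length}
If the bridges of a chain $P$ have all overlaps at most $\rho/10$, then
\[|P|_{G'}\ge\sum|g_k|+\tfrac12\sum\ell(s_k).\]
\end{lemma}

\begin{proof}
Write a shortest preimage $h$ of $P$ as a chain $Q$, with $\theta=\rho/6$, and lift the bigon formed by $P$ and $Q$. By Lemma \ref{concat}, every wall carrying a syllable of $Q$ carries one of $P$. Restore the original lifts of the syllables of $Q$ one by one, making the same changes in $P$. This shows that $h$ is a lift of $P$. Now apply Lemma \ref{concat} and (C1).
\end{proof}

\begin{lemma}\label{hyp}
$G'$ is $K\rho$-hyperbolic.
\end{lemma}

\begin{proof}
Write the sides of a geodesic triangle as chains, with $\theta=\rho/6$, and take a closed lift with corners $x,y,z$. It is $O(E)$-slim. Let $p$ be a point of the original side corresponding to $xy$. Either $p$ is near the image of a bridge of another side, or there is a wall $\Sigma$, carrying a syllable of some side, such that $p$ is near the part of its own side between the images of $\pi_\Sigma x$ and $\pi_\Sigma y$.

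In the second case one of $d_\Sigma(x,z)$ and $d_\Sigma(z,y)$ is at least $\rho/20$. A side with such an overlap follows the image of $\Sigma$ between the images of the two projections. In an S-step the image of $\Sigma$ has diameter at most $\rho$, and we are done. In an H-step it lies within $\rho$ of a coset of $\langle v\rangle$. A geodesic following it is at Hausdorff distance at most $K\rho$ from the corresponding segment of the coset, because it cannot return to the same position after time $3\rho$. The segment for $xy$ is covered by those for $xz$ and $zy$, and an overlap below $\rho/20$ gives a segment of diameter at most $K\rho$.
\end{proof}

\begin{lemma}\label{compare}
Let $P,Q$ be chains in $G'$ whose initial points, and whose terminal points, are at distance at most $r$. Call a point \emph{deep} if its image is at distance at least $r+5\rho$ from both ends of $P$. There are lifts of $P$ from $x$ to $y$ and of $Q$ from $x'$ to $y'$ such that:
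\begin{enumerate}
\item[(a)] for every wall $\Sigma$, either $\pi_\Sigma x\approx\pi_\Sigma x'$, or both have images within $r+\rho$ of the initial point of $P$; similarly for $y,y'$;
\item[(b)] every deep point on a bridge of one lift is near the geodesic joining the ends of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the ends by the chains of Lemma \ref{geod} and lift the quadrangle. Part (a) is Lemma \ref{concat} for the two new sides.

Let $p$ be a deep point on a bridge of, say, $P$. If it is not near $[x',y']$ by thinness, we may assume it is near $[x,x']$. Being deep, it is then near the wall $\Sigma$ of a syllable of that side, and is more than $\rho$ away from $\pi_\Sigma x$ and $\pi_\Sigma x'$. So $P$ has a syllable in $\Sigma$. As $p$ is on a bridge, $p\approx\pi_\Sigma y\approx\pi_\Sigma y'$, and the last point is near $[x',y']$.
\end{proof}

\subsection{Conjugacy}
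Call $g\in G\setminus\{1\}$ \emph{$\theta$-transverse} if all its powers have all overlaps at most $\theta$. In an H-step, call it \emph{special} if it is conjugate in $G$ into $\langle u\rangle$ or $\langle v\rangle$. In an S-step nothing is special.

\begin{lemma}\label{conj}
\begin{enumerate}
\item[(a)] If $0<|g|\le\rho/2$, then $g$ is special or $O(|g|+N)$-transverse.
\item[(b)] Two $\rho/10$-transverse elements which are conjugate in $G'$ are conjugate in $G$.
\item[(c)] Suppose that all positive powers of $U$ are chains as in Lemma \ref{length}, and that $U$ has a syllable $s$. Then no power of $U$ is conjugate in $G'$ to a special element, or to a $\theta$-transverse element with $\theta\le\min(\ell(s)/2,\rho/10)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A longer overlap with $\Sigma$ forces $g\Sigma=\Sigma$, by Lemma \ref{walls}(a). In an S-step $g$ is too short for this. In an H-step it then preserves a line.

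(b) Apply Lemmas \ref{length} and \ref{compare}(b) to high powers of the elements $g,g'$. Translates of their axes in $G$ stay near each other for arbitrarily long, so $g^k\sim g'^{\,l}$ in $G$ for some $k,l\ne0$. Then $g^k\sim g^l$ in $G'$, so $k=l$. By uniqueness of roots, $g\sim g'$ in $G$.

(c) Again compare high powers. By Lemma \ref{compare}(a), the deep occurrences of $s$ give many distinct walls with which the other chain has overlap at least $\ell(s)-O(E)$. For a transverse element there is no such wall. A high power of $u$ or $v$ is a chain consisting of one syllable, so there is only one.
\end{proof}

\section{Towers and reduced words}\label{sec:red}

A \emph{tower} is an infinite sequence of steps $G_0\to G_1\to\cdots$ produced by a Turing machine. The step $G_{i-1}\to G_i$ is \emph{level} $i$, and its parameters get the index $i$ when necessary. We require that $N_i$ exceed the time taken to output level $i$, including the finite tables used below. We also require that each H-step be followed at once by an S-step with $a,b\in\langle X\rangle$ and $b_0=t$. Thus the limit $\bar G$ is a quotient of $G_0$.

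A \emph{ground word} is a word in $X$ and the stable letters $t_j$, where $t_j$ has length $\rho_j$. These generators define the length $|\cdot|_i$ on $G_i$.

The \emph{letters of level $0$} are the elements of $X^{\pm1}$. For an S-step, the letters of level $i$ are the syllables $[p,q]=R_p^{-1}R_q$, with $p,q$ taken modulo the number of letters of $R$. For an H-step they are the symbols
\[e_0=1,\quad e_1=t,\quad e_0^{-1},\quad e_1^{-1},\quad z_k=v^k\quad(|k|\le B),\]
and syllables are written as $e_\epsilon z_{k_1}\cdots z_{k_j}e_{\epsilon'}^{-1}$, $j\geq0$. In particular $t$ is written as $e_1e_0^{-1}$. A word is \emph{well formed} if these symbols occur only in such syllables. We consider only subwords of well formed words. The \emph{level} of a word is the largest level of its letters.

A letter of level $i\ge1$ occupies $M_i$ tape cells, with its ends marked. The \emph{size} $\|W\|$ is the number of cells of $W$. Summing over the syllables of all levels, put
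\[\Phi(W)=\|W\|+10\sum_s\Lambda_{\operatorname{level}(s)},\qquad
\ell(W)=\#\{\text{letters of level }0\}+\sum_s\ell(s).\]
For a ground word, $\Phi$ is at most its length.

We define reduced words by induction, proving at the same time that they are quasi-geodesic. A word is \emph{$0$-reduced} if it is an $(8\delta+1)$-local geodesic, where $G_0$ is $\delta$-hyperbolic. At level $i$, an $(i-1)$-reduced path \emph{runs along} a line if all its vertices are within $r_0$ of it. We choose $r_0=O(1)$ by the Morse lemma, so that a path with a large overlap runs along the line between the projections of its ends.

\begin{definition}
The \emph{pieces} of a word of level at most $i$ are its maximal subwords of level less than $i$. The word is \emph{$i$-reduced} if its pieces are $(i-1)$-reduced and, at level $i$:
\begin{enumerate}
\item[(R1)] adjacent letters $z_k,z_{k'}$ satisfy $|k+k'|>B$;
\item[(R2)] complete syllables satisfy $\ell(s)\ge\Lambda$;
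\item[(R3)] no piece runs along the wall of an adjacent syllable for the $200M$ cells next to that syllable;
\item[(R4)] consecutive syllables lie in distinct walls;
\item[(R5)] no piece runs along a line for $20B$ cells.
\end{enumerate}
\end{definition}

A \emph{block} is a sequence of $k_0$ consecutive letters of a line, where $k_0=O(1)$ is large. The set of blocks does not depend on $N$. Concatenating geodesic words for blocks, we can write an arc of a line with endpoints at distance $q$ as a ground word of length at most $2q+O(1)$. The number of letters of a long arc determines $q$ up to a factor as close to $1$ as we wish. This accuracy suffices whenever an algorithm compares lengths of arcs.

The \emph{expansion} of a syllable is a ground word which follows a shortest arc, in an S-step or when there is a short arc. Otherwise it follows a line of $u$ or of $v$, according to which of $\tau(u)/m$ and $\tau(v)$ is smaller, and uses at most three letters $t^{\pm1}$. The expansion of a word is obtained by expanding its syllables.

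\begin{lemma}\label{uniform}
Let $W$ be well formed and $i$-reduced. If $i\geq1$, then $W$ is a chain whose bridges have overlaps $O(B)$. Moreover,
\[\Phi(W)\le K\ell(W),\qquad \ell(W)\le K|W|_i .\]
The expansion of $W$ has length at most $K\ell(W)$, is computable in time $K\ell(W)$, and is $(K,K\rho_i)$-quasi-geodesic in $G_i$, where $\rho_0=1$. All $i$-reduced words are quasi-geodesic, with constants computable from the levels up to $i$.
\end{lemma}

\begin{proof}
The chain conditions follow from (R2)--(R5). A $0$-reduced word satisfies $\|W\|\le K|W|_0$. Lemma \ref{length} carries the inequality $\ell(W)\le K|W|_i$ from each level to the next with the same $K\geq2$.

In an H-step, $\ell(t^\epsilon v^kt^{-\epsilon'})\ge|k|\min(\tau(u)/m,\tau(v))$. By (R1), the exponents in a syllable have one sign and adjacent ones add up to more than $B$ in absolute value. Together with (R2), this bounds $\Phi$. It also bounds the expansion, since a syllable with no short arc has $\ell\ge\rho/3$. The expansion is written by copying blocks.

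For a subword, complete the syllables cut at its ends by $e_0^{\pm1}$, and discard them if they violate (R2). The same estimates then apply. A subword of the expansion is treated likewise, at an additive cost $K\rho_i$.
\end{proof}

\section{Algorithms}\label{sec:alg}

A \emph{local computation} of level $i$ handles words of length $O(N)$ by Dehn's algorithm in $G_{i-1}$. For example, it can find the first of the next $O(N)$ vertices of a path which is within a given bounded distance of a given point. With the data of the level as input, one fixed machine does this in time $O(N\log^2N)$, which is less than $M$.

\subsection{Following a path}
We use an interpreter with a head reading a word, a binary counter of the cells passed, a register containing a ground word, and a stack of instructions. A \emph{program for} $g\in G_i$ is a string of instructions with the following property. If it starts with $f$ in the register and ends without error after passing the word $P'$, then the register contains $f'$ with $fP'=gf'$ in $G_i$. Our instructions maintain such exact equalities on every input. Programs for $g$ and $g'$ concatenate to a program for $gg'$.

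The \emph{cost} of a run is its time plus a fixed charge for each symbol taken off the stack. This charge pays for copying the symbol onto the stack.

\begin{proposition}\label{follow}
There are constants $C_i\le K$ and computable $c(i,r)$ with the following property. Given $r$ and $g\in G_i$, one can compute a program $\Pi_i(g,r)$ for $g$. Suppose that $f$ has length at most $r$, and that the head is at the start of an $i$-reduced word $P$ with $|g^{-1}fP|_i\le r$. Then the program ends without error after passing a prefix $P'$ of $P$, leaves a word of length at most $r$ in the register, and costs at most $C_i\|P'\|+c(i,r)$.
\end{proposition}

\begin{proof}
One kind of instruction is a finite \emph{table}, which prescribes a move of the head and a new register in terms of the old register and boundedly many letters. Tables deal with the parts of $P$ within a distance of its ends bounded in terms of $i$ and $r$. Their cost goes into $c(i,r)$.

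For $i=0$, cut the rest of a geodesic for $g$ into segments of a fixed large length. The instruction for a segment moves the head to the first vertex within the Morse constant of its end. Now let $i\geq1$.

\emph{Walks.} A path running along a line passes within some $r_1=O(1)$ of each intermediate vertex of the line. To \emph{walk} along the line, we push the programs $\Pi_{i-1}(\cdot,r_1)$ of the next $\sqrt N$ blocks, execute them, update our position on the line, and repeat. Between batches we can stop, according either to this position or to the last $O(\log N)$ digits of the counter. All but at most one of the blocks in a batch are equal, so the overhead per batch is polylogarithmic in $N$, apart from copying. Each block passes at least $k_0/O(1)$ cells. So, for large $k_0$, a walk costs at most $C_{i-1}+2^{-i-1}$ per cell.

\emph{The route.} Let $Q$ be the tight chain for $g$ given by Lemma \ref{geod} with $\theta=\Lambda/3$. Take the lifts of Lemma \ref{compare}, and denote the ends of the syllables of $Q$ by $x_j,y_j\in\Sigma_j$. Away from the ends, each level $i$ syllable of $P$ lies in some $\Sigma_j$, by (R2), and its ends are near $x_j$ and $y_j$. The other syllables of $Q$ overlap pieces of $P$, so they are lifted as short arcs. By Lemma \ref{concat} for tight chains, a piece going from $\Sigma_j$ to $\Sigma_k$ passes within $O(N)$ of
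\[y_j,\ x_{j+1},\ y_{j+1},\ \dots,\ x_k\]
in this order. Hence it splits into \emph{legs}, each following either a bridge of $Q$ or an arc of a line.

On a leg of length $O(N)$ we only update the register. On a longer leg we pass the middle part by a program $\Pi_{i-1}$, for a bridge, or by a walk, for an arc. Margins of length $O(N)$ are left to local computations. At most three short legs are consecutive, so the register always has length $O(N)$.

\emph{Syllables.} The instruction for the $j$th syllable of $Q$ looks $201M$ cells ahead. If $P$ has a syllable in $\Sigma_j$, it sees its first letter, by (R3). If not, it sees no letter of level $i$, since the piece now follows an arc of length at least $\Lambda/4$. In the second case it walks along this arc. In the first case it finds the direction along the line by a local computation, and walks until fewer than $N$ cells remain before the syllable. It computes the point where the syllable starts, reads the syllable to find where it ends, and walks from there to $y_j$.

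The instructions just described are used between two deep points of $Q$ at bounded distance from its ends. We take these points on bridges or, if $Q$ has a very long syllable of an H-step there, on its coset of $\langle v\rangle$. In the latter case $P$ has a syllable in the same wall, by Lemma \ref{compare}(a), and the instruction starts or stops among its letters $z_k$.

\emph{Cost.} Reading letters of level $i$ costs at most $K$ per cell. Programs and walks cost at most $C_{i-1}+2^{-i-1}$ per cell of the pieces. What remains is at most $KM$ for each syllable of $Q$. Charge it to the matching syllable of $P$, which has at least $M$ cells. If there is none, charge it to the at least $\Lambda/O(1)$ cells along the arc. So we may take $C_i=\max(C_{i-1}+2^{-i},K)$, and this sequence is bounded.
\end{proof}

\subsection{Rewriting rules}
The rule of level $0$ replaces a non-geodesic subword over $X$ of length at most $8\delta+1$ by a geodesic. The rules of level $i\geq1$ are the following.
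\begin{enumerate}
\item[(T1)] Replace $z_kz_{k'}$ by $z_{k+k'}$ if $|k+k'|\le B$.
\item[(T2)] Replace a syllable which has $\ell<\Lambda$ and at most one letter $z_k$ by its expansion. The comparison is approximate, and the rule never applies if $\ell\geq2\Lambda$.
\item[(T3)] Walk from a syllable into an adjacent piece, trying both directions of its line. For the preceding piece use the inverse word. If the walk passes $10M$ cells, stop it and replace the part passed by the contents of the register, extending the syllable accordingly. In an H-step this adds one letter $z_k$.
\item[(T4)] If two syllables are separated by at most $20M$ cells, test by walks and local computations whether they lie in one wall. If so, merge them. In an H-step the piece and the two adjacent letters become one letter $z_k$.
\item[(T5)] Given $D$ cells of a piece, find a line along which its first $O(N)$ cells run, and walk along it. If the walk passes $D/2$ cells, stop it and replace the part passed by $fsf'$, where $s$ is a syllable and $f,f'$ have length $O(1)$.
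\end{enumerate}
If a rule cuts a syllable of lower level, we repair it with a letter $e_0^{\pm1}$.

The line in (T5) is found by a local computation. In an H-step only $O(1)$ lines pass within $r_0$ of the initial vertex. In an S-step there are $O(1)$ choices for the first coset of $\langle a\rangle$, and the places where the word leaves this coset and the next one determine two successive exponents of $a$ up to $O(1)$. This leaves $O(1)$ positions in $R$. In both cases at most one line passes the test on a sufficiently long prefix of size $O(N)$.

All rules preserve the group element. The \emph{gain} of a rewriting is the decrease of $\Phi$. It is at least $M$ for (T1), (T3) and (T4), at least $5\Lambda$ for (T2), and at least $D/3$ for (T5).

A \emph{test at a letter} of level $i$ tries (T1)--(T4) there. Its \emph{scope} is the maximal subword of level at most $i$ which contains the letter and lies within $30M$ cells of it, and its \emph{reach} is $q=64M$. At level $0$ the scope and reach are bounded. A \emph{periodic test} tries (T5) on $D$ given cells, and has reach $q=D$.

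A test works on a copy of its scope and is stopped after $Kq$ steps, not counting the output of (T2). Suppose that the pieces in the scope are $(i-1)$-reduced. By Proposition \ref{follow}, one choice of $K$ ensures the following at all levels:
\begin{equation}\label{complete}
\parbox{0.85\textwidth}{Tests at letters find a rewriting if (R1), (R2) or (R4) fails, or if (R3) fails with $20M$ in place of $200M$. A periodic test finds a rewriting if its cells run along a line.}
\end{equation}
For (R4), note that a piece too long for (T4) is caught by (T3).

\subsection{The main algorithm}
The algorithm moves the input cell by cell onto a stack. Whenever a letter is completed, it runs the test at this letter on the current stack. In addition it runs \emph{delayed} tests, attached to cells called \emph{sites}. A letter of level $i\geq1$ has a site at its first cell whose index has $2$-adic valuation $2i-1$. The periodic tests of level $i$ have their sites at the indices congruent to $2^{2i}$ modulo $B_i$, and examine the following $D_i$ cells.

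A site $s$ of reach $q$ initially has an \emph{alarm} at cell $s+2q$, on a separate track. When the top of the stack reaches the alarm, we replace it by a \emph{guard} at cell $s+q$ and run the test. When a guarded cell is popped, we replace the guard by the alarm. The alarm of a letter is set when its last cell is pushed, and erased when that cell is popped. If a test finds a rewriting, we pop down to the first letter to be changed and return the rewritten word to the input.

The cells $s$, $s+q$ and $s+2q$ have the same valuation, so a mark determines its site. To read valuations we use a fixed track which holds their parities. If $p$ has valuation at least $k$, then it has valuation exactly $k$ if and only if one of $p\pm2^k$ has valuation of parity different from $k$. Thus each operation on a mark takes time $Kq$. We call this track, with the initial alarms of the periodic tests, the \emph{ruler}. Its first $n$ cells, and all levels with $N_i\le n$, are computable in time $Kn$: the pattern of alarms for levels up to $i$ is obtained by repeating the previous pattern and adding one mark per period $B_i$.

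\begin{lemma}\label{stack}
Whenever no test is due, the complete letters on the stack form a word which is $i$-reduced for every $i$ at least its level. In (R5) one may even replace $20B$ by $3B$.
\end{lemma}

\begin{proof}
By induction on $i$, every maximal subword of level at most $i$ is $i$-reduced. Indeed, by \eqref{complete}, a failure of (R1), (R2), (R4), or of (R3) before a syllable, would have been found when its last letter was pushed. A failure of (R3) after a syllable, or a run of $3B$ cells along a line, includes a site together with the cell of its alarm. That test has therefore been run since its scope last changed.
\end{proof}

\begin{lemma}\label{time}
Starting with $P$ on the stack, the algorithm processes an input $W$ in time $K(\|P\|+\|W\|+\gamma)$, where $\gamma$ is the total gain.
\end{lemma}

\begin{proof}
A rewriting returns at most $K$ times its gain in cells to the input. So the number of pushes and pops is within the bound. A letter whose last cell is popped is popped entirely. Hence the immediate test at a letter, and the setting and erasing of its alarm, are paid for by moving its cells.

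For the delayed tests we use the following estimate. In any word, the sites of reach at most $h$ in an interval of $2h$ cells have total reach at most $Kh$. For letters this holds because a letter occupies $q/64$ cells. For periodic sites it follows from $\sum D_i/B_i\le1$ and the geometric growth of $D_i$.

Form a rooted tree whose vertices are the cells of $P$ and the later pushes, the parent of a vertex being the cell below it. Charge a delayed test to the vertex occupying its guard cell. No vertex is charged twice. Split the tree into disjoint paths by joining each vertex to a child of greatest height; this is the long path decomposition, see \cite{BF}. A vertex charged by a test of reach $q$ has a descendant $q$ generations later, so its path has $h\ge q$ vertices. The sites charged to this path belong to one word and lie in an interval of $2h$ cells. They cost at most $Kh$, and we sum over the paths.

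Restoring an alarm is paid for by the test which placed the guard. For the guards present at the start, apply the estimate to $P$.
\end{proof}

The algorithm can also be run with the levels up to $j$ only. By Lemmas \ref{uniform}, \ref{stack} and \ref{time}, once the ruler and these levels are available:
\begin{equation}\label{approx}
\parbox{0.85\textwidth}{A ground word of length $q$ representing $g\in G_j$ can be replaced in time $Kq$ by a ground word for $g$ of length at most $K|g|_j$.}
\end{equation}

\section{The word problem}

\begin{theorem}\label{wp}
The limit of every tower has real-time word problem.
\end{theorem}

\begin{proof}
It suffices to use a bounded number of steps per input letter \cite{HS}, and several heads per tape \cite{FMR}. One process computes the levels and the ruler. After $n$ input letters the stack has height at most $n$, since $\Phi$ does not increase under rewriting. So this process can stay ahead. Another process runs the main algorithm on the input, which is kept in a queue. The machine accepts if the algorithm has processed the whole input and the stack is empty. Thus only trivial words are accepted.

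Let $w=w_1w_2$ be trivial in $\bar G$, and let $P$ be the stack after processing $w_1$. By Lemmas \ref{uniform} and \ref{stack}, for large $i$,
\[\Phi(P)\le K|P|_i\le K\|w_2\|.\]
In particular the final stack is empty. By Lemma \ref{time}, processing $w_2$ takes at most $K_0\|w_2\|$ steps, for a constant $K_0$. Give the algorithm more than $K_0$ steps per input letter, and let $w_1$ be the longest prefix at whose end it has caught up. If $w_2$ were non-empty, the algorithm would have worked on it for more than $K_0\|w_2\|$ steps without finishing. So $w_2$ is empty and $w$ is accepted.
\end{proof}

\section{The conjugacy problem}\label{sec:cp}

\subsection{Cyclic reduction}
Call a word \emph{closed} if it consists of letters $z_k$ of a single level.

\begin{lemma}\label{cyclic}
Suppose that the levels up to $i$ are available. Given a word $w$ over $X$ which is non-trivial in $G_i$, one finds in time $K\|w\|$ a word $U\sim w$ in $G_i$, with $\|U\|\le\|w\|$, which is closed, or has level $0$ and size at most $K$, or has the following property. The word $U^\infty$ is $j$-reduced if $j$ is the level of $U$, and also if $\operatorname{level}(U)<j\le i$ and $\|U\|\ge N_j^{1.7}$.
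\end{lemma}

\begin{proof}
We work in rounds on a cyclic word, and stop if it is closed or of bounded size. Fix a small $\varepsilon=1/K$. A round which starts at size $s$ is abandoned, and a new one begun, as soon as its gain reaches $\varepsilon s$. By Lemma \ref{time}, abandoned rounds are paid for by their gain. The first completed round ends the procedure. In each run of the main algorithm we append $Ks$ blank cells, so that all delayed tests are made.

If some letter has reach greater than $s/100$, cut the word just before a letter of top level and run the main algorithm. Then test the boundedly many letters of top level in the cyclic word. Any rewriting there abandons the round. Here (T4) cannot merge a letter $[p,q]$ with itself, since $w\ne1$. If the round is completed, the claim follows from Lemma \ref{stack} and \eqref{complete}.

Otherwise run the main algorithm and cut the result near its middle, as $W_1W_2$. Colour $W_1$ and $W_2$ with two different \emph{old} colours, and run the algorithm on $W_2W_1$ with three changes. A test at a letter is skipped if its scope has a single old colour. A rewriting found by such a test gives its whole scope a \emph{new} colour. A periodic test is made only if all its cells are new.

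The new cells form an interval around the junction. At most $K\varepsilon s\le s/10$ old cells are recoloured, and all letters have reach at most $s/100$. So the final cyclic word consists of the new interval and of a subword of $W_1W_2$, and each test at a letter has been passed in one of the two runs. A subword of size $20B_j$, shorter than one period, has $3B_j$ consecutive cells in one of these two arcs. The claim follows from \eqref{complete} by induction on the level.
\end{proof}

We call $U$ the \emph{cyclic reduction} of $w$. Let $j>\operatorname{level}(U)$, and suppose that $j\le i$ or $\|w\|\le N_j^{1.8}$. Then $U^\infty$ is $j$-reduced, or $U$ is a power of an element of length $O(N_j^{1.8})$. By Lemmas \ref{uniform} and \ref{conj}(a),
\begin{equation}\label{dich}
U\text{ is special or $\rho_j/100$-transverse at level }j.
\end{equation}

\subsection{Matching two axes}
For oriented bi-infinite quasi-geodesics define the \emph{agreement}, using Gromov products, by
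\[\ag(\alpha,\beta)=\min\{(\alpha^+\cdot\beta^+)_1,\ (\alpha^-\cdot\beta^-)_1\}\in[0,\infty].\]

\begin{lemma}\label{match}
Let $1\le c\le Kn$, let $U,V$ be ground words of length at most $Kn$, and let $\alpha,\beta$ be the paths through $1$ in $G_j$ labelled $U^\infty,V^\infty$. Suppose that:
\begin{enumerate}
\item $G_j$ is $Kc$-hyperbolic, its generators have length at most $c$, and $\alpha,\beta$ are $(K,Kc)$-quasi-geodesic;
\item for $\gamma=\alpha,\beta$ we have a periodic list of \emph{candidates} containing every $h$ with $\ag(\alpha,h^{-1}\gamma)\ge Kc$. Each is given by a word of length at most $Kc$ attached to a vertex of $\gamma$, and a subpath of length $c$ carries at most $K$ of them.
\end{enumerate}
Then one can decide in time $Kn$ whether $U\sim V$ in $G_j$.
\end{lemma}

\begin{proof}
Take $c$ as the unit of length and of time. Agreement satisfies
\begin{equation}\label{ultra}
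\ag(\gamma_1,\gamma_3)\ge\min\{\ag(\gamma_1,\gamma_2),\ag(\gamma_2,\gamma_3)\}-K,
\end{equation}
and changes by at most $|g|$ if both paths are translated by $g$.

By \eqref{approx} we can distinguish agreement at most $q$ from agreement at least $K_1q$ in time $Kq$, for a constant $K_1$ and all $q\geq1$. To do so, in each direction, estimate the distances from a point at distance about $Kq$ on one path to boundedly many points, spaced $q$ apart, on the other. By doubling $q$ we estimate an agreement up to a constant factor in time proportional to its value. Similarly, an element close to a path can be located on it in time proportional to its length: try boundedly many equally spaced vertices, keep the closest, and repeat.

A \emph{view} is a path $\alpha'=s^{-1}\alpha$ whose agreement with $\alpha$ exceeds a large fixed constant. For the current view put $\ag(h)=\ag(\alpha',h^{-1}\alpha')$. If $\ag(h)\geq K$, then $sh$ is a candidate.

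\emph{Step 1: periods.} There is a constant $C\le K$ with the following property. Let $p\ge1$, and consider the elements $h\ne1$ with $|h|\le p$ and $\ag(h)\ge Cp$. Then $\tau(h)\ge(|h|+1)/C$; the number $\ag(h)$ differs by at most $Cp$ from the agreement of the view with the suitably oriented axis of $h$; and any two such elements commute.

Indeed, an element $g$ with $\ag(g)\ge10|g|+K$ acts as a translation by $\pm|g|$, up to a bounded error, on the part of the view within $\ag(g)/2$ of $1$. For large $C$ this applies to bounded powers and products of our elements. There are only boundedly many candidates of bounded length. So a bounded power of $h$ is long enough for its axis to follow the view, which gives the first two claims. The commutators $[h^k,g]$ have length bounded independently of $k$. Two of them therefore coincide, and $g$ commutes with a power of $h$, hence with $h$.

\emph{Step 2: an aperiodic view.} We find a view such that
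\begin{equation}\label{aper}
\ag(h)=\infty\quad\text{or}\quad\ag(h)\le K(|h|+1)\qquad\text{for all }h.
\end{equation}
Put $\kappa=100K_1$, and let $A$ be large compared with the preceding constants. At stage $p=1,\kappa,\kappa^2,\dots$ we use a test which answers \emph{large} only if $\ag\ge Ap$, and \emph{small} only if $\ag\le K_1Ap$. The stage ensures that, for the current and all later views,
\begin{equation}\label{stage}
\ag(h)\le2K_1Ap\qquad\text{whenever }h\ne1,\ |h|\le p.
\end{equation}

Scan in order the non-trivial candidates on a subpath of length $Kp$ around the base point. They have length at most $K_2p$, with $K_2$ independent of $A$. Suppose that $g$ is found small, and that $\ag(h)>K_1Ap$. By \eqref{ultra}, $f=h^{-1}g$ satisfies $\ag(f)\ge\ag(g)-|f|-K$. The earlier stages, or the inequality $|f|>p/\kappa$, then give $|f|+1\ge\ag(g)/(3K_1A\kappa)$. So after testing $g$ we may skip a distance proportional to $\ag(g)$, and the scan takes time $Kp$. If nothing is found large, the stage ends.

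If $h$ is found large, replace the view $\alpha'$ by $h^{-1}\alpha'$ for as long as the test of $h$ answers large. All these views have agreement at least $Ap/2$ with the axis of $h$, hence at least $Ap/3$ with each other. In the last one, $Ap/2\le\ag(h)\le K_1Ap$. By Step 1, any $g$ with $|g|\le p$ and larger agreement has the same axis, so $\ag(g)\le\frac32K_1Ap$. Applying \eqref{ultra} from the last stage backwards, all later views have agreement at least $A\kappa p/4$ with this one. This proves \eqref{stage}, and shows that they are indeed views.

Each move takes time $Kp$ and advances by $\tau(h)\ge p/K$, because $p=1$ or $|h|>p/\kappa$. We bound the total advance. Let $h'$ be the next element found large, at stage $p'$. If the moves by $h$ advanced more than $10CK_2p'$, then Step 1, in the view about $2CK_2p'$ before the last, would show that $h$ and $h'$ commute. Then $\ag(h)\ge Ap'/2$ in the last view, which is false.

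In the same way, if the moves by $h$ advance more than a suitable $Kn$, then $h$ commutes with the conjugate of $U$ which preserves the view. Then $\ag(h)=\infty$, and we stop. This happens at the latest when $p$ exceeds the length of that conjugate. Step 1 and \eqref{stage} give \eqref{aper}. The total time is bounded by a geometric series with sum $Kn$.

\emph{Step 3: the search.} If $U\sim V$, then each period of $\beta$ has a candidate $g_0$ such that $g_0^{-1}\beta$ has the same ends as $\alpha'$. For any candidate $g$ we have $\ag(\alpha',g^{-1}\beta)=\ag(g_0^{-1}g)$. By \eqref{aper} this is infinite or at most $K(d(g,g_0)+1)$. So we scan one period of $\beta$, skipping after each candidate a distance proportional to its agreement. If an agreement exceeds a suitable $Kn$, we answer yes exactly when $g^{-1}Vg=s^{-1}Us$. If this never happens, we answer no.
\end{proof}

\subsection{The algorithm}
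\begin{proposition}\label{cp}
Let $w,w'$ be words over $X$ of total length $n$, non-trivial in $\bar G$. Let $i$ be the last level with $N_i^{1.8}\le n$, or $0$ if there is none. Let $U,V$ be their cyclic reductions, and let $l$ be the larger of their levels. Then $U\sim V$ in $G_l$ is decidable in time $Kn$.

If $U\sim V$ in $\bar G$ but not in $G_l$, then there is an H-level $j>l$ such that $U,V$ are conjugate in $G_{j-1}$ to $u_j^k$ and $v_j^{m_jk}$, in some order, for some $k\ne0$.
\end{proposition}

\begin{proof}
The second assertion follows from \eqref{dich} and Lemmas \ref{conj}(b) and \ref{hnn}.

If $U$ is not closed, then $\ell(U)\le Kn$. When $U^\infty$ is $i$-reduced, this follows from Lemma \ref{uniform} applied to powers of $U$. Otherwise $U$ has bounded size or $\ell(U)=O(N_i^{1.7})$. The same holds for $V$. So the expansions can be written in time $Kn$, and we apply Lemma \ref{match} to them. If $l=0$, take $c=1$ and let all points within distance $K$ of the paths be candidates.

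Let $l\geq1$. Syllables and parameters now refer to level $l$. Up to symmetry, we can certify one of three cases.

\emph{Case 1: $U$ has a syllable with $\ell\ge\rho/30$.} If $V$ has no syllable, the answer is no, by \eqref{dich} and Lemma \ref{conj}(c). Otherwise rotate $U$ to start with this syllable, and let $\Sigma$ be its wall. We work in $G_l$ with $c=\rho$. Condition (1) follows from Lemmas \ref{hyp} and \ref{uniform}. By Lemma \ref{compare}, if $\ag(\alpha,h^{-1}\gamma)\ge K\rho$, then $h$ takes $\Sigma$ to the wall of a syllable of $\gamma$ with $\ell\ge\rho/40$, and is near its initial point. There are at most $K$ such syllables per length $\rho$. In an S-step each of them determines $h$, through the position recorded in its letter.

In an H-step, $h$ is determined up to the stabilizer of the line $L$ on which the syllable starts, and we cut the possibilities down to four. Consider the rays from the initial point to the two ends of the line on which the preceding syllable ends. Mark on each the point at distance $N$ from $L$. Do the same for the syllable of $\gamma$. Followed backwards, the two lifts of Lemma \ref{compare} either stay together in this copy of $G_{l-1}$ up to distance $N$ from $L$, or leave it from the same line. So $h$ takes one of the first two points within $O(1)$ of one of the second two. A non-trivial element stabilizing $L$ moves such a point by at least $N$, so each of the four pairs allows at most one $h$. It is found by matching the projections to $L$, in time $O(E\log^2N)\le\Lambda$. This gives (2).

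\emph{Case 2: $U$ has a syllable, and all syllables of $U$ and $V$ have $\ell\le\rho/15$.} If $V$ is closed or $\|V\|\le N$, the answer is no, by Lemma \ref{conj}(a),(c). Otherwise the expansions lie in $G_{l-1}$. That of $U$ is $\rho/10$-transverse, and that of $V$ is $\rho/10$-transverse or special. By Lemma \ref{conj}, they are conjugate in $G_l$ if and only if they are conjugate in $G_{l-1}$. We work in $G_{l-1}$ with $c=\Lambda$. Condition (1) follows from Lemmas \ref{concat} and \ref{uniform}.

Let $U$ start with a syllable. An element $h$ as in (2) takes its line to a line which $\gamma$ follows for a distance at least $\Lambda/2$, starting near $h$. Such a segment is a syllable or lies in a piece. To find those in pieces, we search for a line and walk along it, as in (T5), on windows of $2M$ cells placed $M$ cells apart. This takes time $Kn$, and locates the ends of the segments up to $O(M)$. We retain the segments of length at least $\Lambda/3$. Each gives at most four candidates as in Case 1; if there is no preceding syllable, use the negative end of $\gamma$.

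\emph{Case 3: neither word has a syllable, and $U=v^k$ is closed of level $l$.} If $V$ also has level $l$, compare the exponents. Otherwise, by Lemma \ref{hnn}, we must decide whether $V$ is conjugate in $G_{l-1}$ to $v^k$ or $u^{k/m}$. If $V^\infty$ is not guaranteed to be $(l-1)$-reduced, then $V$ is a power of one of $O(1)$ elements, and a table and a comparison of exponents decide this. If $V^\infty$ is $(l-1)$-reduced and $V$ is special, then $V^\infty$ runs along a line. We find it as in (T5), and a walk along one period verifies this and gives the exponent.
\end{proof}

\section{The general scheme of the constructions}\label{sec:scheme}

By Lemma \ref{walls}, the limit of a tower is torsion-free and non-abelian. H-steps are injective, and an S-step has injectivity radius at least $N$, which is chosen after all earlier hyperbolicity constants. So the limit is lacunary hyperbolic by Lemma \ref{oos}, applied to the groups $G_i$ generated by $X$. Its word problem is real-time by Theorem \ref{wp}. It remains to choose the steps. We no longer mention the S-step which follows each H-step.

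\subsection{Tarski steps}
Following \cite{Ol}, enumerate all triples $(a,b,x)$, where $a,b$ are words over $X$ and $x\in X$. Suppose that $[a,b]\ne1$ and $x\ne1$ in the current group when a triple comes up. Then $x$ commutes with at most one of $a,b$, and we perform the S-step $(a,b,x)$ or $(b,a,x)$. Call these the \emph{Tarski steps}.

\begin{lemma}\label{tarski}
Suppose that all H-steps have $m=1$. Then a root element of $G_{j-1}$ which is conjugate to an element of length at most $2N_j$ remains a root element in $G_j$. If the tower includes the Tarski steps, then $\bar G$ is a Tarski monster.
\end{lemma}

\begin{proof}
Let such an element $g$ equal $h^k$ in $G_j$. In an H-step, $h$ is conjugate into $G_{j-1}$, and Lemma \ref{hnn} gives $k=\pm1$. In an S-step, $g$ is conjugate to an $O(N)$-transverse element. By Lemma \ref{conj}(c), the cyclic reduction $V$ of $h$ has level less than $j$. By \eqref{dich} and Lemma \ref{conj}(b), $V^k\sim g$ in $G_{j-1}$, so $k=\pm1$.

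Let $w\neq1$ in $\bar G$. Its root in $G_{j-1}$ is conjugate to an element of length at most $\|w\|+O(1)$. So its centralizer stabilizes for large $j$, and is cyclic in $\bar G$. By the Tarski steps, any two non-commuting elements generate $\bar G$. Hence proper subgroups are abelian, and therefore cyclic.
\end{proof}

\subsection{Clean words}
By \cite{Ka}, $G_0$ has a malnormal quasiconvex free subgroup of rank two, and hence one of any finite rank. Fix such a subgroup $F$, with enough basis letters for the words below.

Given a cyclic reduction $V$ of level $0$, we can decide in linear time whether it is conjugate in $G_0$ into $F$, and if so find the corresponding cyclic word of $F$. Indeed, the conjugator can be taken of bounded length. The conjugated word then stays in a fixed finite part of the Schreier graph of $F$, where a finite automaton rewrites it. Periods and cyclic equality of words of $F$ are computable in linear time by string matching \cite{GS}.

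A non-empty cyclically reduced word $y$ of $F$ is \emph{clean up to} $i$ if, for each $j\le i$, all subwords of $y^\infty$ have overlap at most $\Lambda_j/2$ with all walls of level $j$. By Lemma \ref{length}, these subwords have the same length in $G_i$ as in $G_0$.

\begin{lemma}\label{rigid}
Let $y$ be clean up to $i$. Let $V$ be clean up to $i$, or be a cyclic reduction of level at most $i$ satisfying \eqref{dich} at the higher levels up to $i$. If $V^k\sim y^{k'}$ in $G_i$, where $k,k'\ne0$, then $V$ has level $0$ and $V^k\sim y^{k'}$ in $G_0$.
\end{lemma}

\begin{proof}
Let $i\geq1$. By Lemma \ref{conj}(c), $V$ has no syllable of level $i$. By Lemma \ref{hnn}, it is not special at level $i$, since $y$ is not. So it is transverse, and Lemma \ref{conj}(b) gives conjugacy in $G_{i-1}$. Continue downwards.
\end{proof}

In particular, clean root elements of $G_0$ remain root elements, and non-commensurable clean words remain non-commensurable.

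\begin{lemma}\label{clean}
For each level $j$ there is $p_j=O(1)$ with the following property. If $y$ is clean up to $j-1$ and $y^\infty$ contains no seventh power of a non-empty word of length at most $p_j$, then $y$ is clean up to $j$.
\end{lemma}

\begin{proof}
Otherwise $y^\infty$ follows a coset of $\langle a\rangle$, $\langle u\rangle$ or $\langle v\rangle$ in $G_{j-1}$ for a distance of order $N$. Take two long subwords of this part whose initial positions differ by a large constant $p$. Translating along the coset, and adjusting the terminal points, we place them with their ends at distance $O(1)$, independently of $p$.

At all lower levels both are chains without syllables. Applying Lemma \ref{compare}(b) at levels $j-1,\dots,1$, we see that after deleting $O(1)$ letters at each end they fellow travel in $G_0$. As $F$ is malnormal and quasiconvex, after deleting $O(1)$ further letters they are the same word. If $p$ exceeds these bounds sufficiently, we obtain a subword of $y^\infty$ of length of order $N$ with a period between $1$ and $2p$. Put $p_j=2p$.
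\end{proof}

We write $\vartheta_p$ for the prefix of length $p$ of the Thue--Morse word on $\{0,1\}$. It contains no cubes, and is computable in time $Kp$.

\section{Proof of Theorems \ref{A} and \ref{C}}

Theorem \ref{A} is the case $\mathcal L=\emptyset$ of Theorem \ref{C}. Let $F$ have basis $(\mathcal A\times\{0,1\})\cup\{\#,\$\}$. For $\omega\in\mathcal A^*$ of length $p$, let $\hat\omega$ be the word with the two tracks $\omega$ and $\vartheta_p$. The \emph{code words} are
\[u_\omega=\#\hat\omega,\qquad v_\omega=\$\hat\omega .\]
They are pairwise non-commensurable root elements of $F$, and hence of $G_0$. Run the Tarski steps together with an enumeration of $\mathcal L$ without repetitions. When $\omega$ appears, perform the H-step $(u_\omega,v_\omega,1)$.

We claim that the code words not yet used are clean up to the current level $j$. By Lemma \ref{rigid}, this also shows that the H-steps are legitimate. If a code word $y$ is longer than $p_j$, then a seventh power of period at most $p_j$ in $y^\infty$ cannot contain $\#$ or $\$$, and so does not exist. Thus Lemma \ref{clean} applies. A shorter unused code word is not special at level $j$, by Lemma \ref{rigid}, and Lemma \ref{conj}(a) applies. This proves the claim.

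The limit is a Tarski monster by Lemma \ref{tarski}, and (I) holds. By Lemma \ref{rigid}, $u_\omega^k\sim v_\omega^k$ in $\bar G$, for $k\ne0$, if and only if $\omega\in\mathcal L$. This gives (II.ii).

For (II.i), dispose of trivial inputs by Theorem \ref{wp}, and compute $U,V$ as in Proposition \ref{cp}. If they have level $0$ and are conjugate in $G_0$ to $u_\omega^k$ and $v_\omega^k$, in some order, output $\omega$. This check takes linear time. Otherwise, by Proposition \ref{cp} and Lemma \ref{rigid}, they are conjugate in $\bar G$ if and only if they are conjugate in $G_l$, which we decide in linear time.

A fixed word has only finitely many cyclic reductions. So if one input is fixed, only finitely many $\omega$ can be output, and their membership in $\mathcal L$ can be built into the machine. This gives (II.iii).\qed

\section{Proof of Theorem \ref{B}}

Let $w_0$ be a non-empty cyclically reduced word in $k$ variables which is not a proper power. Choose distinct subwords $\mu_1,\dots,\mu_k$ of the Thue--Morse word, of equal length. For large $p$ put
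\[y_s=\mu_s\,\#\,\vartheta_{p+s}\,\#\,\mu_s\in F,\]
and let $y$ be the cyclically reduced form of $w_0(y_1,\dots,y_k)$. Cancellation affects only the words $\mu_s$. The surviving subwords $(\#\vartheta_{p+s}\#)^{\pm1}$ determine the letters of $w_0$, so $y$ is not a proper power. Also $y^\infty$ is a concatenation of cube-free words longer than $p$, so it has no seventh power of period at most $p/7$. By Lemmas \ref{clean} and \ref{rigid}, for computably large $p$ the word $y$ is clean up to the current level and is a root element. Its translation length is at least $p/K$. So, for large $p$, it is not commensurable with a given root element. We call $y$ a \emph{fresh value} of $w_0$.

Enumerate the pairs $(w_0^m,g)$, with $w_0$ as above, $m\geq1$, and $g$ a word over $X$. If $g=1$ in the current group, do nothing. Otherwise write $g=u^r$, with $u$ a root element and $r\geq1$. Let $v$ be a fresh value of a single variable, and perform the H-step $(u,v,m)$. Now $g=h^m$, where $h=tv^rt^{-1}$. Write $h=v'^{\,m'}$, with $v'$ a root element and $m'\ge1$. Let $u'$ be a fresh value of $w_0$, and perform the H-step $(u',v',m')$. Now $h$ is a value of $w_0$, and $g$ is a value of $w_0^m$. Thus $\bar G$ is verbally complete.

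Each H-step $(u_j,v_j,m_j)$ has one fresh element and one old element, given by a word over $X$. We choose $p$ larger than twice the time spent on the construction so far, and larger than $Km_j$ times the length of the old word. Then the triples whose fresh element has length at most $n$ can be listed in time $Kn$.

Given two non-trivial input words of total length $n$, fix $i$ as in Proposition \ref{cp} and treat each as follows. Compute its cyclic reduction. Suppose that this has level $0$ and is conjugate in $G_0$ to the fresh member of a pair $u_j^k,\ v_j^{m_jk}$. Then replace it by the other member, and repeat. A replacement preserves the conjugacy class in $\bar G$ and at least halves the length, so the total time is $Kn$.

By Lemma \ref{rigid}, the final cyclic reductions cannot fall under the second assertion of Proposition \ref{cp}. So they are conjugate in $\bar G$ if and only if they are conjugate in $G_l$, and this is decided in linear time.\qed

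\section{Proof of Theorem \ref{E}}

We combine the Tarski steps with a diagonalization, using only H-steps with $m=1$. We keep a finite list of root elements, and choose all later $N_j$ larger than their lengths. They remain root elements by Lemma \ref{tarski}. By Lemma \ref{conj}(a),(b), an S-step creates no commensurability between them. By Lemma \ref{hnn}, an H-step $(u,v,1)$ only unites the commensurability classes of $u$ and $v$.

Enumerate the pairs $(g,T)$, where $g$ is a word over $X$ and $T$ is a Turing machine. If $g\ne1$ in the current group, write $g=v^k$, with $v$ a root element. Add $v$ to the list. If it is commensurable with an earlier element, join it to one such element by an \emph{active} edge. Then add a root element $u$ commensurable with nothing on the list, and join it to $v$ by an \emph{inactive} edge. Simulate $T$ on $u^k$, in parallel with the rest of the construction. If $T$ ever rejects, perform the H-step $(u,v,1)$ and activate this edge.

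The edges form a forest, and two listed elements are commensurable exactly when they are joined by a path of active edges. So the H-steps are legitimate, and $u^k\sim g$ in $\bar G$ if and only if $T$ rejects $u^k$. Hence no machine solves $ICP(g)$ for any $g\ne1$. By Lemma \ref{tarski}, $\bar G$ is a Tarski monster.\qed

\end{document}
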